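\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Div}{div}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\one}{\mathbf 1}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title{Optimal temporal regularity for stochastic $p$-Laplace systems}
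\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the stochastic $p$-Laplace system with multiplicative noise on an arbitrary bounded open set. For $p\ge2$ or $\kappa>0$ we show that the nonlinear gradient $(\kappa+|\nabla u|)^{(p-2)/2}\nabla u$ belongs to the Besov--Orlicz space $B^{1/2}_{\Phi_2,\infty}$ of Brownian motion, and that the $L^2$-norm of the diffusion is exponentially square integrable in time. The latter answers a question of Wichmann. The resulting modulus of continuity is optimal. So is the range of parameters: for $p<2$ and $\kappa=0$ strong solutions need not exist. The solution itself has Brownian regularity for all $p\in(1,\infty)$ and $\kappa\ge0$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\cO\subset\R^n$ be a nonempty bounded open set, $T>0$, $p\in(1,\infty)$ and $\kappa\ge0$. We study the paths of the $\R^N$-valued solution of
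\begin{equation}\label{eq:spde}
\begin{aligned}
\dd u-\Div S(\nabla u)\dd t&=G(u)\dd W&&\text{in }(0,T)\times\cO,\\
u&=0&&\text{on }(0,T)\times\partial\cO,\\
u(0)&=u_0&&\text{in }\cO,
\end{aligned}
\end{equation}
where $S(\xi)=(\kappa+|\xi|)^{p-2}\xi$ and the noise satisfies Assumption~\ref{ass:noise}. The natural distance for this problem is expressed through $V(\xi)=(\kappa+|\xi|)^{(p-2)/2}\xi$. The time regularity of $u$ and of $V(\nabla u)$ governs the error of time discretizations, see \cite{BHL,DHW}.

The benchmark is the Wiener process. Its paths lie in $B^{1/2}_{\Phi_2,\infty}$, where $\Phi_2(t)=e^{t^2}-1$, see \cite{Cie,HV}. Ondrej\'at and Veraar \cite{OV} extended this to stochastic integrals and convolutions. In the linear case one also has stochastic maximal $L^q$-regularity \cite{NVW}.

For $p\ge2$, Gess \cite{Gess} constructed strong solutions, for which $\Div S(\nabla u)$ is square integrable. Breit and Hofmanov\'a \cite{BH} announced that $V(\nabla u)$ has any order of differentiability below $1/2$ in $L^2_t$. Wichmann \cite{Wic} proved
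\begin{equation}\label{eq:known}
u\in L^2_\omega B^{1/2}_{\Phi_2,\infty}L^2_x,\qquad V(\nabla u)\in L^2_\omega B^{1/2}_{2,\infty}L^2_x
\end{equation}
for $p\ge2$ and convex $\cO$, under additional moment assumptions on $u$. The second space in \eqref{eq:known} contains discontinuous paths. He also showed that the exponent $2$ in $B^{1/2}_{2,\infty}$ can be raised to $q>2$ provided that
\begin{equation}\label{eq:question}
\Div S(\nabla u)\in L^2_\omega L^q_tL^2_x,
\end{equation}
and left open whether \eqref{eq:question} can be verified. The sequel \cite{WicStokes} on the $p$-Stokes system dispenses with the additional moments in the gradient estimate. It has the same exponent $2$, and it lists the existence of strong solutions for $p<2$ as open. We are not aware of a result beyond these.

Suppose that
\begin{equation}\label{eq:NS}
p\ge2\quad\text{or}\quad\kappa>0.
\end{equation}
We prove that $u$ is a strong solution and that
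\begin{equation}\label{eq:main}
\Div S(\nabla u)\in L^r_\omega L^{\Phi_2}_tL^2_x,\qquad V(\nabla u)\in L^r_\omega B^{1/2}_{\Phi_2,\infty}L^2_x
\end{equation}
for every $r\in[2,\infty)$, as soon as $\norm{u_0}_{L^2_x}+\norm{\Div S(\nabla u_0)}_{L^2_x}\in L^r_\omega$. In particular \eqref{eq:question} holds for all $q<\infty$. Theorems~\ref{thm:maxreg} and~\ref{thm:V} give this under a weaker condition on $u_0$, together with versions for each $q$. For $q=2$ the condition is just finite expected energy. For all such data \eqref{eq:main} holds with $r=2$ away from $t=0$ (Corollary~\ref{cor:main}). Neither the geometry of $\cO$ nor additional moments enter. The first statement in \eqref{eq:known} is extended to all $p\in(1,\infty)$ and $\kappa\ge0$ in Theorem~\ref{thm:u}.

The gradient result is sharp in two ways. It gives $V(\nabla u)$ the modulus of continuity $\sqrt{h\log(1/h)}$, and this modulus is attained (Proposition~\ref{prop:levy}). If \eqref{eq:NS} fails, then on every $\cO$ there is an admissible additive noise for which the solution is not strong and $V(\nabla u)\notin B^{1/2}_{2,\infty}L^2_x$ almost surely (Theorem~\ref{thm:counter}).

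Let us explain the main idea. The drift is $-Au$, where $A$ is the subdifferential of a convex energy $J$. It\^o's formula for $J$, as used in \cite{Gess}, controls $\norm{Au}$ in $L^2_t$. We subtract from $J$ its Lipschitz (Pasch--Hausdorff) envelope $\inf_y\{J(y)+R\norm{\cdot-y}\}$, see \cite{RW}. The envelope is convex, so this only lowers the It\^o correction. Moreover, the difference vanishes where $\norm{Ax}\le R$. The It\^o correction is therefore paid only at times when $\norm{Au}\ge R$. The resulting inequality between level sets forces Gaussian tails.

Section~\ref{sec:setup} contains the setting and the construction of strong solutions. The regularity theorems are proved in Section~\ref{sec:reg}, and their optimality in Section~\ref{sec:opt}.

\section{Mathematical setup}\label{sec:setup}

Let $I=[0,T]$ and $h_k=2^{-k}T$ for $k\ge1$. Let $(\Omega,\cF,(\cF_t)_{t\ge0},\PP)$ satisfy the usual conditions. Unless stated otherwise, constants may depend on $p,n,N,\cO,T$, on the constant in Assumption~\ref{ass:noise} and on integrability exponents. They do not depend on $\kappa$, on $u_0$ or on approximation parameters.

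\subsection{Function spaces}
We write $\norm\cdot$ and $\ip\cdot\cdot$ for the norm and inner product of $L^2_x=L^2(\cO)$. Put $H=L^2(\cO;\R^N)$ and $X=W^{1,p}_0(\cO;\R^N)\cap H$. Let $\Phi$ be $t^q$ or $\Phi_\alpha(t)=e^{t^\alpha}-1$, and let $L^\Phi$ carry the Luxemburg norm. With $\tau_hf(t)=f(t+h)-f(t)$ we set
\[
\norm f_{B^{1/2}_{\Phi,\infty}(I;L^2_x)}=\norm f_{L^\Phi(I;L^2_x)}+\sup_{0<h<T}h^{-1/2}\norm{\tau_hf}_{L^\Phi(0,T-h;L^2_x)}.
\]
By Fatou's lemma, both terms are lower semicontinuous on $L^2(I;L^2_x)$. For continuous $f$, the binary expansion of $h/T$ shows that the supremum may be restricted to $h\in\{h_k\}$ at the cost of a constant. The same applies to the $C^{1/2}$-seminorm.

For scalar $f$ on a subinterval of $I$ and $\mu>0$ we have
\begin{align}
\int_t^{t+h}|f|&\le h\sqrt{\log(1+1/h)}\,\norm f_{L^{\Phi_2}},\label{eq:jensen}\\
\norm f_{L^{\Phi_2}}^2&\lesssim\mu\log\Big(e+\int e^{f^2/\mu}\Big).\label{eq:lux}
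\end{align}
The first bound is Jensen's inequality. If $m$ denotes the logarithm in \eqref{eq:lux}, then H\"older's inequality gives $\int e^{f^2/(m\mu)}\le e(1+T)$, which proves the second. Finally, for $\alpha\ge1$, every $f\in B^{1/2}_{\Phi_\alpha,\infty}(I;L^2_x)$ has a continuous representative, and by \cite[Section 2.4]{OV}
\begin{equation}\label{eq:embed}
\sup_t\norm{\tau_hf(t)}=O\big(h^{1/2}|\log h|^{1/\alpha}\big)\qquad(h\downarrow0).
\end{equation}

\subsection{Stochastic integrals}
\begin{assumption}\label{ass:noise}
$W=(\beta_j)_{j\ge1}$ is a sequence of independent $(\cF_t)$-Brownian motions, and $G(v)\dd W=\sum_jG_j(v)\dd\beta_j$ with $G_j(v)=g_j(\cdot,v)$. The functions $g_j\in C^1(\cO\times\R^N;\R^N)$ satisfy $g_j(\cdot,0)\in W^{1,p}_0$ and
\[
\sum_j\big(|g_j|^2+|\nabla_xg_j|^2\big)(x,\xi)\le c(1+|\xi|^2),\qquad\sum_j|\nabla_\xi g_j(x,\xi)|^2\le c.
\]
\end{assumption}

This is the assumption of \cite{Wic}, except that the boundary condition is imposed only at $\xi=0$. The map $G$ is Lipschitz from $H$ into the Hilbert--Schmidt operators $\ell^2\to H$. Approximating $v\in X$ by test functions shows that $G_j(v)\in X$, and
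\begin{equation}\label{eq:gamma}
\gamma_v^2:=\sum_j|\nabla G_j(v)|^2\lesssim1+|v|^2+|\nabla v|^2.
\end{equation}

\subsection{Perturbed gradient flow}
Let $\varphi(t)=\int_0^t(\kappa+s)^{p-2}s\dd s$. Define $J(v)=\int_\cO\varphi(|\nabla v|)\dd x$ for $v\in X$, and $J=\infty$ on $H\setminus X$. Then $J$ is convex and lower semicontinuous, and $J\ge J(0)=0$. Its subdifferential is $Av=-\Div S(\nabla v)$, defined on the set $D(A)$ of those $v\in X$ for which this distribution lies in $H$.

We recall from \cite{DE} that, with constants depending only on $p$,
\begin{equation}\label{eq:hammer}
\begin{aligned}
(S(\xi)-S(\eta)):(\xi-\eta)&\eqsim|V(\xi)-V(\eta)|^2\eqsim(\kappa+|\xi|+|\eta|)^{p-2}|\xi-\eta|^2,\\
|S(\xi)-S(\eta)|&\eqsim(\kappa+|\xi|+|\eta|)^{p-2}|\xi-\eta|.
\end{aligned}
\end{equation}
Integration along segments gives, for $v\in D(A)$ and $w\in X$,
\begin{equation}\label{eq:bregman}
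\cB(w,v):=J(w)-J(v)-\ip{Av}{w-v}\eqsim\norm{V(\nabla w)-V(\nabla v)}^2.
\end{equation}
Under \eqref{eq:NS} we put
\[
\cE(v)=(1+\kappa^{p-2})(1+\norm v^2)+J(v).
\]

\begin{lemma}\label{lem:noise}
Assume \eqref{eq:NS}. For $v,w\in D(A)$ and $0<h\le1$,
\begin{align}
\E\,\cB\big(v+G(v)W(h),v\big)&\lesssim h\,\cE(v),\label{eq:N1}\\
\sum_j\ip{Av-Aw}{G_j(v)}^2&\lesssim\cB(v,w)\big(\cE(v)+J(w)\big).\label{eq:N2}
\end{align}
\end{lemma}

\begin{proof}
We first note that
\begin{equation}\label{eq:weight}
\int_\cO(\kappa+|\nabla v|+|\nabla w|)^{p-2}\gamma_v^2\dd x\lesssim\cE(v)+J(w).
\end{equation}
For $p<2$ the weight is at most $(\kappa+|\nabla v|)^{p-2}\le\kappa^{p-2}$, and \eqref{eq:gamma} applies. For $p\ge2$ the weight is bounded by a multiple of $\kappa^{p-2}+|\nabla v|^{p-2}+|\nabla w|^{p-2}$. Here we use Young's inequality and the bound $\int\gamma_v^p\lesssim1+J(v)$, which follows from Poincar\'e's inequality.

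Integration by parts, \eqref{eq:hammer}, the Cauchy--Schwarz inequality and \eqref{eq:weight} give \eqref{eq:N2}. If $z$ is a partial sum of $\sum_jG_j(v)\beta_j(h)$, then
\[
\cB(v+z,v)\lesssim\int_\cO(\kappa+|\nabla v|)^{p-2}|\nabla z|^2+\one_{\{p>2\}}|\nabla z|^p\dd x.
\]
We have $\E|\nabla z|^2\le h\gamma_v^2$ and $\E|\nabla z|^p\lesssim h^{p/2}\gamma_v^p$. Lower semicontinuity of $J$ and Fatou's lemma yield \eqref{eq:N1}.
\end{proof}

For $s>0$ let $R_s=(\mathrm{id}+sA)^{-1}$, $A_s=s^{-1}(\mathrm{id}-R_s)=AR_s$ and
\[
J_s(x)=\min_{y\in H}\Big(J(y)+\frac{\norm{x-y}^2}{2s}\Big)=J(R_sx)+\frac s2\norm{A_sx}^2.
\]
We use the following standard facts \cite[Chapter II]{Bre}. The map $R_s$ is a contraction, and $\nabla J_s=A_s$ is $s^{-1}$-Lipschitz. The function $s\mapsto\norm{A_sx}$ is continuous and nonincreasing. It is bounded by $\norm x/s$, and by $\norm{Ax}$ if $x\in D(A)$. Moreover, $\partial_sJ_s(x)=-\frac12\norm{A_sx}^2$ and $J_s\uparrow J$ as $s\downarrow0$.

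Initial data will be measured by
\[
\cN_\Phi(x)=\big\lVert s\mapsto\norm{A_sx}\big\rVert_{L^\Phi(0,\infty)}.
\]
For $\Phi(t)=t^q$, quantities of this type define the interpolation classes of D.~Br\'ezis \cite{BreD}. The facts above show that
\begin{equation}\label{eq:trace}
\cN_{t^2}(x)^2=2J(x),\qquad\cN_\Phi(x)\lesssim\norm x+\norm{Ax}\quad\text{for }\Phi=\Phi_2\text{ or }t^q,\ q\ge2.
\end{equation}

For differentiable $F$ write $\Delta_F(x,z)=F(x+z)-F(x)-\ip{\nabla F(x)}z$. Then
\begin{align}
\Delta_{J_s}(x,z)&\le\cB(R_sx+z,R_sx),\label{eq:upper}\\
\Delta_{J_s}(x,y-x)&=\cB(R_sy,R_sx)+\tfrac s2\norm{A_sy-A_sx}^2.\label{eq:lower}
\end{align}
For \eqref{eq:upper}, use $R_sx+z$ as a competitor in the definition of $J_s(x+z)$. For \eqref{eq:lower}, insert $y-x=R_sy-R_sx+s(A_sy-A_sx)$.

\subsection{Weak and strong solutions}
Throughout, $u_0$ is $\cF_0$-measurable and $\E[\norm{u_0}^2+J(u_0)]<\infty$.

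\begin{definition}
A weak solution is an adapted process $u\in L^2_\omega C_tL^2_x\cap L^p_\omega L^p_tW^{1,p}_{0,x}$ that satisfies the integrated form of \eqref{eq:spde} in $X^*$. It is strong if $Au\in L^2(\Omega\times I;H)$.
\end{definition}

For all $p\in(1,\infty)$ and $\kappa\ge0$, the variational theory for the triple $X\subset H\subset X^*$ provides a unique global weak solution and It\^o's formula for the squared $H$-norm \cite[Chapter 4]{LR}. Conditionally on $u_0=x$, the solution has the law of the solution started at $x$. \emph{It therefore suffices to prove our estimates for deterministic $u_0\in X$, and we do so.} It\^o's formula and the Burkholder--Davis--Gundy (BDG) inequality give $\E\sup_I\norm u^m\lesssim1+\norm{u_0}^m$ for all $m\ge2$.

Assume \eqref{eq:NS}. For $\lambda\in(0,1]$ consider the equation with Lipschitz coefficients
\begin{equation}\label{eq:yosida}
\dd u_\lambda=-A_\lambda u_\lambda\dd t+G(v_\lambda)\dd W,\qquad v_\lambda=R_\lambda u_\lambda,\qquad u_\lambda(0)=u_0.
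\end{equation}
We abbreviate
\begin{gather*}
\cE_\lambda(x)=(1+\kappa^{p-2})(1+\norm x^2)+J_\lambda(x),\\
Z_\lambda=\cE_\lambda(u_\lambda),\qquad a_\lambda=\norm{A_\lambda u_\lambda}=\norm{Av_\lambda}.
\end{gather*}
The function $\cE_\lambda$ is continuous and $\cE\circ R_\lambda\le\cE_\lambda\le\cE$. Our functionals are not twice differentiable, so we need a one-sided It\^o formula.

\begin{lemma}\label{lem:ito}
Let $F:H\to\R$ have a Lipschitz gradient, and put
\[
\ell_h(x)=h^{-1}\E\,\Delta_F\big(x,G(R_\lambda x)W(h)\big).
\]
Let $\ell\ge0$ be Borel and bounded on bounded sets, with $\limsup_{h\downarrow0,\,y\to x}\ell_h(y)\le\ell(x)$ for all $x$. Then almost surely, for all $t\le s$,
\[
F(u_\lambda(s))-F(u_\lambda(t))\le\int_t^s\ip{\nabla F(u_\lambda)}{\dd u_\lambda}+\int_t^s\ell(u_\lambda)\dd\vartheta.
\]
\end{lemma}

\begin{proof}
Constants in this proof may depend on $\lambda$, $F$ and $u_0$. By continuity it suffices to treat fixed $t<s$. Take a uniform partition $(t_i)$ of $[t,s]$ with mesh $h$. Put $x_i=u_\lambda(t_i)$, $d_i=x_{i+1}-x_i$ and $z_i=G(R_\lambda x_i)(W(t_{i+1})-W(t_i))$. The left-hand side equals
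\[
\sum_i\ip{\nabla F(x_i)}{d_i}+\sum_i\Delta_F(x_i,d_i).
\]
As $h\to0$, the first sum converges in probability to $\int_t^s\ip{\nabla F(u_\lambda)}{\dd u_\lambda}$.

We have $\E\norm{d_i-z_i}^2\lesssim h^2$ and $|\Delta_F(x,d)-\Delta_F(x,z)|\lesssim(\norm d+\norm z)\norm{d-z}$. Hence replacing $d_i$ by $z_i$ in the second sum costs $O(h^{1/2})$ in $L^1(\Omega)$. The variables $\Delta_F(x_i,z_i)-h\ell_h(x_i)$ are martingale differences of variance $O(h^2)$, so their sum tends to zero in $L^2(\Omega)$. Finally, $|\ell_h(x)|\lesssim1+\norm x^2$. Path continuity and Fatou's lemma give $\limsup_h\sum_ih\ell_h(x_i)\le\int_t^s\ell(u_\lambda)$.
\end{proof}

By \eqref{eq:upper} and \eqref{eq:N1}, the lemma applies to $F=J_\lambda$ with $\ell=C\cE_\lambda$. Thus
\begin{equation}\label{eq:energy}
J_\lambda(u_\lambda(s))+\int_t^sa_\lambda^2\le J_\lambda(u_\lambda(t))+C\int_t^sZ_\lambda+\int_t^s\ip{Av_\lambda}{G(v_\lambda)\dd W}.
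\end{equation}

\begin{lemma}\label{lem:energy}
For $m\ge1$ and $\delta\in(0,T]$,
\begin{align}
\E\sup_IZ_\lambda^m+\E\Big(\int_Ia_\lambda^2\Big)^m&\lesssim\cE(u_0)^m,\label{eq:moments}\\
\E\Big(\int_0^\delta a_\lambda^2-J(u_0)\Big)_+&\lesssim\delta\cE(u_0)+\big(\delta\cE(u_0)J(u_0)\big)^{1/2}.\label{eq:layer}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:N2} with $w=0$, the quadratic variation of the martingale in \eqref{eq:energy} has density at most $CJ_\lambda(u_\lambda)Z_\lambda$. Add It\^o's formula for $(1+\kappa^{p-2})(1+\norm{u_\lambda}^2)$ and use $\ip{A_\lambda x}x\ge0$. This gives
\[
Z_\lambda(s)+\int_0^sa_\lambda^2\le\cE(u_0)+C\int_0^sZ_\lambda+\cM(s),\qquad\dd\langle\cM\rangle\lesssim Z_\lambda^2\dd s.
\]
The BDG and Gronwall inequalities prove \eqref{eq:moments}.

Now let $Q=\sup_{s\le\delta}\big(J_\lambda(u_\lambda(s))+\int_0^sa_\lambda^2\big)$ and $y=\E(Q-J(u_0))_+<\infty$. From \eqref{eq:energy}, BDG and \eqref{eq:moments} we get
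\[
y\lesssim\delta\cE(u_0)+\E\big(\delta Q\sup_IZ_\lambda\big)^{1/2}\lesssim\delta\cE(u_0)+\big(\delta\cE(u_0)(J(u_0)+y)\big)^{1/2}.
\]
This implies \eqref{eq:layer}.
\end{proof}

\begin{proposition}[Strong solutions]\label{prop:strong}
Assume \eqref{eq:NS}. Then the weak solution is strong. As $\lambda\to0$, we have $Av_\lambda\rightharpoonup Au$ and $V(\nabla v_\lambda)\to V(\nabla u)$ in $L^2(\Omega\times I;L^2_x)$. The estimates \eqref{eq:moments} and \eqref{eq:layer} hold with $\cE(u)$ and $\norm{Au}$ in place of $Z_\lambda$ and $a_\lambda$.
\end{proposition}

\begin{proof}
Since $u_\lambda=v_\lambda+\lambda Av_\lambda$ and $A$ is monotone, for $\lambda,\nu\in(0,1]$ we have
\begin{align*}
\ip{A_\lambda u_\lambda-A_\nu u_\nu}{u_\lambda-u_\nu}&\ge-(\lambda+\nu)(a_\lambda^2+a_\nu^2),\\
\norm{v_\lambda-v_\nu}^2&\lesssim\norm{u_\lambda-u_\nu}^2+(\lambda+\nu)(a_\lambda^2+a_\nu^2).
\end{align*}
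It\^o's formula, BDG, Gronwall's lemma and \eqref{eq:moments} give $\E\sup_I\norm{u_\lambda-u_\nu}^2\lesssim(\lambda+\nu)\cE(u_0)$. Let $\tilde u$ be the limit. Then also $v_\lambda\to\tilde u$ in $L^2(\Omega\times I;H)$.

In this space $Av_\lambda$ is bounded, and the graph of the maximal monotone operator $A$ is strongly--weakly closed. Hence $Av_\lambda\rightharpoonup A\tilde u$, and we may pass to the limit in \eqref{eq:yosida}. As $J(\tilde u)\le\ip{A\tilde u}{\tilde u}$ is integrable, $\tilde u$ is a strong solution, and $\tilde u=u$ by uniqueness. By \eqref{eq:hammer},
\[
\E\int_I\norm{V(\nabla v_\lambda)-V(\nabla u)}^2\lesssim\E\int_I\ip{Av_\lambda-Au}{v_\lambda-u}\to0.
\]
The bounds for $a_\lambda$ pass to the limit, because convex lower semicontinuous functionals are weakly lower semicontinuous. For $Z_\lambda$, use $\cE_\nu\le\cE_\lambda$ for $\lambda\le\nu$, and let first $\lambda\to0$ and then $\nu\to0$.
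\end{proof}

\section{Time regularity}\label{sec:reg}

\subsection{Increments of semimartingales}
In this subsection $Z\ge0$ is a continuous adapted process, $Z^*=\sup_IZ$, and $K_0>0$ is a number such that $\E(Z^*)^m\lesssim K_0^m$ for all $m\ge1$.

\begin{lemma}\label{lem:tail}
Let $\Xi\ge0$ satisfy $\E\big[\one_{\{Z^*\le K\}}e^{\Xi^2/(CK)}\big]\le C$ for all $K\ge K_0$. Then $\E\,\Xi^r\lesssim K_0^{r/2}$ for all $r\in[1,\infty)$.
\end{lemma}

\begin{proof}
For $\theta\ge1$, the choice $K=\theta K_0$ gives $\PP(\Xi>\theta\sqrt{K_0})\le C_m\theta^{-m}+Ce^{-\theta/C}$ for every $m$.
\end{proof}

The orthogonality argument in the next proof is taken from \cite[Theorem 3.2]{OV}.

\begin{lemma}\label{lem:incr}
Let $b\ge0$ be continuous and adapted. For $0\le t\le s\le T$ let $Y(t,s)\ge0$ be $\cF_s$-measurable and continuous in $(t,s)$. Suppose that for every $t$ there is a continuous local martingale $\cM_t$ on $[t,T]$ with $\cM_t(t)=0$ and
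\begin{align*}
Y(t,s)&\le(s-t)b(t)+\int_t^sZ+\cM_t(s),\\
\dd\langle\cM_t\rangle(s)&\le Y(t,s)\big(Z(s)+Z(t)\big)\dd s.
\end{align*}
Put $\xi_k(t)=\big(h_k^{-1}Y(t,t+h_k)-2b(t)\big)_+^{1/2}$. Then for all $r\in[1,\infty)$,
\[
\E\sup_k\norm{\xi_k}_{L^{\Phi_2}(0,T-h_k)}^r\lesssim K_0^{r/2}.
\]
\end{lemma}

\begin{proof}
Fix $K\ge K_0$ and let $\sigma=\inf\{t:Z(t)>K\}\wedge T$. Fix $h=h_k$ and $t\le T-h$, and put $\theta=(2Kh)^{-1}$. By the maximal inequality for the exponential supermartingale,
\[
L=\sup_{s}\big(\theta\cM_t(s)-\tfrac12\theta^2\langle\cM_t\rangle(s)\big)\quad\text{satisfies}\quad\PP(L>y\mid\cF_t)\le e^{-y}.
\]
On $\{t+h\le\sigma\}$, the quantity $Y^*=\max_{t\le s\le t+h}Y(t,s)$ obeys
\[
Y^*\le h(b(t)+K)+2KhL+\tfrac12Y^*.
\]
Hence $\xi_k(t)^2\le2K+4KL$ on this event. The $\cF_{t+h}$-measurable variable
\[
\eta_k(t)=\exp\Big(\one_{\{t+h\le\sigma\}}\frac{(\xi_k(t)^2-2K)_+}{16K}\Big)\le e^{L/4}
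\]
therefore satisfies $\E[\eta_k(t)\mid\cF_t]\le4/3$ and $\E\,\eta_k(t)^2\le2$.

For fixed $s\in[0,h)$, the variables $\eta_k(s+ih)-\E[\eta_k(s+ih)\mid\cF_{s+ih}]$, $0\le i\le2^k-2$, are orthogonal. Their sum has $L^2(\Omega)$-norm at most $2^{(k+1)/2}$. Integration in $s$ gives
\[
\E\Big(\int_0^{T-h_k}\eta_k\dd t-\tfrac43T\Big)_+\le\sqrt2\,T\,2^{-k/2}.
\]
Summing over $k$, we find $\E\sup_k\int\eta_k\dd t\lesssim1$. On $\{Z^*\le K\}$ we have $e^{\xi_k^2/(16K)}\le e^{1/8}\eta_k$. We conclude with \eqref{eq:lux} and Lemma~\ref{lem:tail}.
\end{proof}

\subsection{Exponential integrability of the diffusion}
Assume \eqref{eq:NS}. For $\rho>0$ define
\[
F_\rho(x)=\frac12\int_\lambda^\infty\big(\norm{A_sx}^2-\rho\big)_+\dd s.
\]
This is the difference between $J_\lambda$ and its $\sqrt\rho$-Lipschitz envelope. We only need the following properties.

\begin{lemma}\label{lem:bellman}
The function $F_\rho$ has a Lipschitz gradient and vanishes on the set $\{\norm{A_\lambda x}^2\le\rho\}$. Moreover,
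\[
\Delta_{F_\rho}\le\Delta_{J_\lambda},\qquad\ip{\nabla F_\rho(x)}{A_\lambda x}\ge\tfrac12\big(\norm{A_\lambda x}^2-\rho\big)_+.
\]
\end{lemma}

\begin{proof}
Let $P(x)=\inf_{s\ge\lambda}\big(J_s(x)+\frac\rho2(s-\lambda)\big)$. The $s$-derivative of the bracket is $\frac12(\rho-\norm{A_sx}^2)$, which is nondecreasing and eventually positive. Hence the infimum is attained at $s(x)=\min\{s\ge\lambda:\norm{A_sx}^2\le\rho\}$, and $F_\rho=J_\lambda-P$.

The function $(x,y,s)\mapsto J(y)+\norm{x-y}^2/(2s)$ is jointly convex, so $P$ is convex. Using $s(x)$ as a competitor at $x+z$, we obtain
\[
P(x+z)\le P(x)+\ip{A_{s(x)}x}z+\norm z^2/(2\lambda).
\]
Together with convexity, this shows that $P$ is differentiable with $\nabla P(x)=A_{s(x)}x$ and $0\le\Delta_P(x,z)\le\norm z^2/(2\lambda)$. Consequently $\nabla P$ is Lipschitz and $\Delta_{F_\rho}\le\Delta_{J_\lambda}$.

Let $a=\norm{A_\lambda x}$. If $a^2\le\rho$, then $s(x)=\lambda$, so $F_\rho(x)=0$ and $\nabla F_\rho(x)=0$. Otherwise $\norm{\nabla P(x)}=\sqrt\rho$, and $\ip{\nabla F_\rho(x)}{A_\lambda x}\ge a^2-a\sqrt\rho\ge\frac12(a^2-\rho)$.
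\end{proof}

\begin{lemma}[Level set inequality]\label{lem:level}
There is a constant $C_0\ge1$ such that for all $\rho>0$ and all stopping times $\sigma\le T$,
\[
\E\int_0^\sigma(a_\lambda^2-\rho)_+\dd t\le\int_0^\infty\big(\norm{A_su_0}^2-\rho\big)_+\dd s+C_0\,\E\int_0^\sigma Z_\lambda\one_{\{a_\lambda^2\ge\rho\}}\dd t.
\]
\end{lemma}

\begin{proof}
We claim that Lemma~\ref{lem:ito} applies to $F_\rho$ with $\ell(x)=C\cE_\lambda(x)\one_{\{\norm{A_\lambda x}^2\ge\rho\}}$. Since $\Delta_{F_\rho}\le\Delta_{J_\lambda}$, we have $\ell_h\le C\cE_\lambda$ everywhere. If $\norm{A_\lambda x}^2<\rho$, then $F_\rho$ vanishes on a ball of some radius $2\varepsilon$ around $x$. For $\norm{y-x}<\varepsilon$ this gives
\[
\Delta_{F_\rho}(y,z)\le\one_{\{\norm z>\varepsilon\}}\frac{\norm z^2}{2\lambda}\le\frac{\norm z^4}{2\lambda\varepsilon^2}.
\]
Thus $\limsup_{h\downarrow0,\,y\to x}\ell_h(y)\le0$, which proves the claim.

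Now evaluate the inequality of Lemma~\ref{lem:ito} on $[0,\sigma]$ and take expectations. The stochastic integral is a square integrable martingale, $F_\rho\ge0$, and the drift is estimated by Lemma~\ref{lem:bellman}.
\end{proof}

\begin{theorem}[Maximal regularity]\label{thm:maxreg}
Let Assumption~\ref{ass:noise} and \eqref{eq:NS} hold. Suppose either that $\Phi(t)=t^q$ and $2\le r\le q<\infty$, or that $\Phi=\Phi_2$ and $2\le r<\infty$. Then the solution of \eqref{eq:spde} is strong and
\begin{equation}\label{eq:maxreg}
\E\norm{\Div S(\nabla u)}_{L^\Phi(I;L^2_x)}^r\lesssim\E\big(\cE(u_0)+\cN_\Phi(u_0)^2\big)^{r/2}.
\end{equation}
\end{theorem}

\begin{proof}
Let $u_0$ be deterministic with $K_0:=\cE(u_0)+\cN_\Phi(u_0)^2<\infty$. By Proposition~\ref{prop:strong} and weak lower semicontinuity, it suffices to show
\begin{equation}\label{eq:maxreg-lambda}
\E\norm{a_\lambda}_{L^\Phi(I)}^r\lesssim K_0^{r/2}.
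\end{equation}
For $\Phi(t)=t^2$ this is \eqref{eq:moments}. Let $\Theta\in C^1[0,\infty)\cap C^2(0,\infty)$ be convex with $\Theta(0)=\Theta'(0)=0$. Integrating Lemma~\ref{lem:level} against $\Theta''(\rho)\dd\rho$ gives
\begin{equation}\label{eq:Theta}
\E\int_0^\sigma\Theta(a_\lambda^2)\dd t\le\int_0^\infty\Theta\big(\norm{A_su_0}^2\big)\dd s+C_0\,\E\int_0^\sigma Z_\lambda\Theta'(a_\lambda^2)\dd t.
\end{equation}
Since $a_\lambda^2\le2Z_\lambda/\lambda$, the terms that we absorb below are finite.

For $\Phi(t)=t^q$ with $q>2$, take $\Theta(z)=z^{q/2}$ and $\sigma=T$. Young's inequality yields
\[
\E\int_Ia_\lambda^q\lesssim\cN_\Phi(u_0)^q+\E\int_IZ_\lambda^{q/2}\lesssim K_0^{q/2}.
\]

For $\Phi=\Phi_2$, let $K\ge K_0$ and $\sigma=\inf\{t:Z_\lambda(t)>K\}\wedge T$. Put $\mu=2C_0K$ and $\Theta(z)=e^{z/\mu}-1-z/\mu$. The first term on the right of \eqref{eq:Theta} is at most $1$, because $\mu\ge\cN_\Phi(u_0)^2$. Furthermore, $C_0K\Theta'(z)\le\frac12e^{z/\mu}$ and $\Theta(z)\ge\frac34e^{z/\mu}-3$. Therefore
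\[
\E\int_0^\sigma e^{a_\lambda^2/\mu}\dd t\le4+12T.
\]
On $\{\sup_IZ_\lambda\le K\}$ we have $\sigma=T$. Now \eqref{eq:lux}, \eqref{eq:moments} and Lemma~\ref{lem:tail} give \eqref{eq:maxreg-lambda}.
\end{proof}

\begin{remark}
The condition $\cN_\Phi(u_0)<\infty$ in Theorem~\ref{thm:maxreg} cannot be weakened, since it is necessary when $G=0$. Indeed, $\norm{A_su_0}\le\norm{Au(t)}+s^{-1}\norm{u(t)-u_0}$. Averaging over $t\in(0,s)$ gives $\norm{A_su_0}\le\frac2s\int_0^s\norm{Au}$ for $s\le T$, and Hardy's inequality in $L^\Phi$ applies. For $s>T$ we have $\norm{A_su_0}\le\norm{u_0}/s$.
\end{remark}

\subsection{Exponential Besov regularity of the nonlinear gradient}
As in \cite{Wic}, we bound increments of $V(\nabla u)$ by the diffusion and a contribution of the noise. We do this through the distance $\cB$. This avoids stochastic integration in $W^{1,p}$, and so it also works for $p<2$.

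\begin{theorem}[Nonlinear gradient]\label{thm:V}
Under the assumptions of Theorem~\ref{thm:maxreg},
\[
\E\norm{V(\nabla u)}_{B^{1/2}_{\Phi,\infty}(I;L^2_x)}^r\lesssim\E\big(\cE(u_0)+\cN_\Phi(u_0)^2\big)^{r/2}.
\]
\end{theorem}

\begin{proof}
Let $Y(t,s)=\Delta_{J_\lambda}\big(u_\lambda(t),u_\lambda(s)-u_\lambda(t)\big)$. By \eqref{eq:lower} and \eqref{eq:bregman},
\begin{equation}\label{eq:VY}
\norm{V(\nabla v_\lambda(s))-V(\nabla v_\lambda(t))}^2\lesssim\cB\big(v_\lambda(s),v_\lambda(t)\big)\le Y(t,s).
\end{equation}
In particular, $V(\nabla v_\lambda)$ is continuous in time. Subtract $\ip{Av_\lambda(t)}{u_\lambda(s)-u_\lambda(t)}$ from \eqref{eq:energy} and use \eqref{eq:yosida}. This gives
\[
Y(t,s)\le\int_t^s\Big(\ip{Av_\lambda(t)}{Av_\lambda(\vartheta)}-a_\lambda(\vartheta)^2+CZ_\lambda(\vartheta)\Big)\dd\vartheta+\cM_t(s),
\]
where
\[
\cM_t(s)=\int_t^s\ip{Av_\lambda(\vartheta)-Av_\lambda(t)}{G(v_\lambda(\vartheta))\dd W(\vartheta)}.
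\]
The first two terms of the drift add up to at most $a_\lambda(t)^2/4$. By \eqref{eq:N2} and \eqref{eq:VY},
\[
\dd\langle\cM_t\rangle(s)\lesssim Y(t,s)\big(Z_\lambda(s)+Z_\lambda(t)\big)\dd s.
\]
Hence Lemma~\ref{lem:incr} applies with $b=a_\lambda^2/4$, $Z=CZ_\lambda$ and $K_0=\cE(u_0)$.

By \eqref{eq:VY} we have $h_k^{-1/2}\norm{\tau_{h_k}V(\nabla v_\lambda)(t)}\lesssim a_\lambda(t)+\xi_k(t)$. Also $\norm{V(\nabla v_\lambda)}^2\lesssim Z_\lambda$ and $L^{\Phi_2}(I)\hookrightarrow L^\Phi(I)$. Thus
\[
\norm{V(\nabla v_\lambda)}_{B^{1/2}_{\Phi,\infty}(I;L^2_x)}\lesssim\sup_IZ_\lambda^{1/2}+\norm{a_\lambda}_{L^\Phi}+\sup_k\norm{\xi_k}_{L^{\Phi_2}}.
\]
The $r$-th moments of these three terms are bounded by \eqref{eq:moments}, \eqref{eq:maxreg-lambda} and Lemma~\ref{lem:incr}. Proposition~\ref{prop:strong} and lower semicontinuity finish the proof.
\end{proof}

By \eqref{eq:trace} and $J(u_0)\le\norm{Au_0}\norm{u_0}$, the two theorems contain \eqref{eq:main}. For $q=r=2$ they give the second part of \eqref{eq:known} without further assumptions on $u_0$. Such data become regular instantly.

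\begin{corollary}\label{cor:main}
Let Assumption~\ref{ass:noise} and \eqref{eq:NS} hold. For $0<\delta<T$,
\begin{equation}\label{eq:smooth}
\E\norm{Au}_{L^{\Phi_2}(\delta,T;L^2_x)}^2+\E\norm{V(\nabla u)}_{B^{1/2}_{\Phi_2,\infty}([\delta,T];L^2_x)}^2\lesssim\E\big[\cE(u_0)+\delta^{-1}J(u_0)\big].
\end{equation}
Almost surely $u\in C([\delta,T];W^{1,p}_0)$, and
\[
\sup_{\delta\le t\le T-h}\norm{\tau_hV(\nabla u)(t)}=O\big(\sqrt{h\log(1/h)}\big)\qquad(h\downarrow0).
\]
The last two statements also hold for $\delta=0$ if $\cN_{\Phi_2}(u_0)<\infty$ almost surely.
\end{corollary}

\begin{proof}
Apply Theorems~\ref{thm:maxreg} and~\ref{thm:V} on $[s,s+T]$ with the initial value $u(s)$, where $s\in(0,\delta)$. By \eqref{eq:trace}, the left-hand side of \eqref{eq:smooth} is at most $C\,\E[\cE(u(s))+\norm{Au(s)}^2]$. Average over $s$ and use \eqref{eq:moments} and \eqref{eq:layer} for $u$.

By \eqref{eq:embed}, $V(\nabla u)$ has a continuous representative with the stated modulus. By \eqref{eq:hammer}, $V^{-1}$ acts continuously from $L^2_x$ to $L^p_x$. Since $u\in C(I;H)$, the representative equals $V(\nabla u(t))$ for every $t$, and $u$ is continuous in $W^{1,p}_0$.
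\end{proof}

\begin{remark}
Condition \eqref{eq:NS} entered only through \eqref{eq:weight}. Suppose that the $g_j$ do not depend on $x$ and vanish at $\xi=0$. Then $\gamma_v\lesssim|\nabla v|$, and \eqref{eq:weight} also holds for $p<2$ and $\kappa=0$, with $\cE(v)=1+\norm v^2+J(v)$. For such noise, Theorems~\ref{thm:maxreg} and~\ref{thm:V} are thus valid for all $p\in(1,\infty)$ and $\kappa\ge0$.
\end{remark}

\subsection{Exponential Besov regularity of the solution}
The solution itself needs no restriction on the parameters. Let $M=\int_0^\cdot G(u)\dd W$.

\begin{theorem}[Solution process]\label{thm:u}
Let $p\in(1,\infty)$ and $\kappa\ge0$, and let Assumption~\ref{ass:noise} hold. Then the weak solution satisfies
\[
\E\norm{u-M}_{C^{1/2}(I;L^2_x)}^2+\E\norm u_{B^{1/2}_{\Phi_2,\infty}(I;L^2_x)}^2\le C_\kappa\,\E\big[1+\norm{u_0}^2+J(u_0)\big].
\]
\end{theorem}

\begin{proof}
Write $D=1+\norm{u_0}^2+J(u_0)$ and $w=u-M$. By It\^o's formula, Lemma~\ref{lem:incr} applies to $Y(t,s)=\norm{M(s)-M(t)}^2$ with $b=0$ and $Z=C(1+\norm u^2)$. Hence $\E\norm M^2_{B^{1/2}_{\Phi_2,\infty}}\lesssim D$, which also follows from \cite{OV}. As $C^{1/2}\hookrightarrow B^{1/2}_{\Phi_2,\infty}$, it remains to estimate $w$.

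Under \eqref{eq:NS} we have $w'=-Au\in L^2(I;H)$, and Proposition~\ref{prop:strong} suffices. So let $p<2$ and $\kappa=0$. A superscript $h\in(0,1]$ will denote the objects that belong to the parameter value $\kappa=h$, with the same $u_0$.

\emph{Step 1: comparison.} We claim that
\begin{equation}\label{eq:compare}
(S(\xi)-S^h(\eta)):(\xi-\eta)\ge-Ch^p.
\end{equation}
Put $d=|\xi-\eta|$. Since $1-t^{2-p}\le1-t$ on $[0,1]$, we have $|S(\eta)-S^h(\eta)|\le h(h+|\eta|)^{p-2}$. By \eqref{eq:hammer}, the left-hand side of \eqref{eq:compare} is at least
\[
d\,\big[c(|\eta|+d)^{p-2}d-h(h+|\eta|)^{p-2}\big].
\]
Choose $L\ge1$ with $cL^{p-1}\ge1$. The first term in the bracket increases with $d$, so the bracket is nonnegative for $d\ge Lh$. For $d\le Lh$ the whole expression is at least $-Lh^p$. This proves \eqref{eq:compare}.

It\^o's formula, BDG and Gronwall's lemma now give $\E\sup_I\norm{u-u^h}^2\lesssim h^p$, and therefore
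\begin{equation}\label{eq:wwh}
\E\sup_I\norm{w-w^h}^2\lesssim h^p.
\end{equation}

\emph{Step 2: increments of $w^h$.} Let $\delta=h^{(3-p)/2}\ge h$, and let $h$ be so small that $2\delta\le T$. Then $\delta h^{p-2}=h/\delta=h^{(p-1)/2}$. Note that $J^h\le J$ and $\cE^h(u_0)\le2h^{p-2}D$. Put $a=\norm{A^hu^h}$, so that $\norm{\tau_hw^h(t)}\le\int_t^{t+h}a$.

For $t\le\delta$ we have $h^{-1}\norm{\tau_hw^h(t)}^2\le\int_0^{2\delta}a^2$. By \eqref{eq:layer} for $u^h$,
\[
\E\Big(\int_0^{2\delta}a^2-J(u_0)\Big)_+\lesssim h^{(p-1)/4}D.
\]
For $t\ge\delta$, the estimates \eqref{eq:jensen} and \eqref{eq:smooth} give
\[
\E\sup_{t\ge\delta}h^{-1}\norm{\tau_hw^h(t)}^2\lesssim h\log(1+1/h)\,(h^{p-2}+\delta^{-1})D\lesssim h^{(p-1)/4}D.
\]

\emph{Step 3: summation.} Take $h=h_k$ with $k$ large. By Step 2 and \eqref{eq:wwh},
\[
h_k^{-1}\sup_t\norm{\tau_{h_k}w(t)}^2\lesssim J(u_0)+\varrho_k,\qquad\varrho_k\ge0,\quad\E\varrho_k\lesssim h_k^{(p-1)/4}D.
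\]
These expectations are summable in $k$. The finitely many remaining $k$ are controlled by $\E\sup_I\norm w^2\lesssim D$. Hence $\E\norm w_{C^{1/2}}^2\lesssim D$.
\end{proof}

\section{Optimality}\label{sec:opt}

In this section the noise is additive and one-dimensional, that is, $G(u)\dd W=g\dd\beta$.

\subsection{The modulus of continuity}
\begin{proposition}\label{prop:levy}
Assume \eqref{eq:NS}, and let $u_0=g\in C_c^\infty(\cO;\R^N)\setminus\{0\}$. Put $\varpi(h)=\sup_t\norm{\tau_hV(\nabla u)(t)}$. Then almost surely
\[
0<\liminf_{h\downarrow0}\frac{\varpi(h)}{\sqrt{h\log(1/h)}}\le\limsup_{h\downarrow0}\frac{\varpi(h)}{\sqrt{h\log(1/h)}}<\infty.
\]
In particular, $V(\nabla u)$ lies neither in $C^{1/2}(I;L^2_x)$ nor in $B^{1/2}_{\Phi_\alpha,\infty}(I;L^2_x)$ for any $\alpha>2$.
\end{proposition}

\begin{proof}
Since $S$ is locally Lipschitz, $g\in D(A)$. Corollary~\ref{cor:main} gives the upper bound. For the lower bound we argue pathwise, with random constants.

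The function $t\mapsto\int S(\nabla u(t)):\nabla g$ is continuous and positive at $t=0$. It is thus at least some $c>0$ on an interval $[0,\varepsilon]$ with $\varepsilon<T$. Put $a=\norm{Au}$. If $u(t)\in D(A)$, then
\[
\ip{Au(t)}g\,\tau_h\beta(t)=\ip{Au(t)}{\tau_hu(t)}+\int_t^{t+h}\ip{Au(t)}{Au(s)}\dd s.
\]
By \eqref{eq:hammer}, $|S(\xi)||\eta-\xi|\lesssim|V(\eta)-V(\xi)|\,(|V(\xi)|+|V(\eta)|)$. So the first term on the right is at most $C\varpi(h)$ in absolute value.

Theorem~\ref{thm:maxreg} gives $a\in L^{16}(I)$. Hence $\int_t^{t+h}a\le Ch^{15/16}$, and $a(t)\le h^{-1/8}$ outside a set of measure $Ch^2$. For $t\le\varepsilon$ outside this set we obtain
\[
c\,|\tau_h\beta(t)|\le C\varpi(h)+Ch^{13/16}.
\]
Every $t\le\varepsilon/2$ is within distance $Ch^2$ of such a point, and $\beta$ is $1/3$-H\"older continuous. Therefore
\[
c\sup_{t\le\varepsilon/2}|\tau_h\beta(t)|\le C\varpi(h)+Ch^{2/3}.
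\]
L\'evy's modulus of continuity theorem proves the lower bound. The last assertion follows from \eqref{eq:embed}.
\end{proof}

\subsection{The singular case}
\begin{theorem}\label{thm:counter}
Let $1<p<2$ and $\kappa=0$. There is $g\in C^1_c(\cO;\R^N)$ such that the weak solution with $u_0=0$ satisfies, almost surely and for all $T'\in(0,T)$,
\begin{equation}\label{eq:blowup}
\lim_{k\to\infty}h_k^{-1}\int_0^{T'}\norm{\tau_{h_k}V(\nabla u)}^2\dd t=\infty.
\end{equation}
Thus $V(\nabla u)\notin B^{1/2}_{2,\infty}(I;L^2_x)$ almost surely. Moreover, $u$ is not a strong solution.
\end{theorem}

\begin{proof}
Choose balls $B_i$, $i\ge1$, whose doubles $2B_i$ are disjoint and lie in a fixed compact subset of $\cO$. We take $g=\sum_ig^i$, where $g^i\in C_c^\infty(B_i;\R^N)$ and
\[
|\nabla g^i|\le1/i,\qquad\norm{\nabla g^i}^2\ge m_i,\qquad\norm{g^i}\le\varepsilon_i.
\]
Here $m_i>0$ depends only on $i$ and $B_i$, whereas $\varepsilon_i>0$ can be prescribed arbitrarily. To achieve this, multiply a fixed cutoff function on $B_i$ by $\nu^{-1}\sin(\nu x_1)e_1$ with $\nu$ large. The series converges in $C^1$. The constants $C_i$ below depend on $B_i$ but not on $g$.

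\emph{Step 1: $\nabla u$ is small on $B_i$.} We use the local energy argument familiar from singular parabolic equations, cf.\ \cite{DiB}. Take $\eta\in C_c^\infty(2B_i)$ with $0\le\eta\le1$ and $\eta=1$ on $B_i$. Fix an integer $m\ge p/(2-p)$, so that $\eta^{2m-p}\le\eta^{mp}$. Put
\[
y(t)=\E\norm{\eta^mu(t)}^2,\qquad\psi(t)=\E\int_0^t\int_{B_i}|\nabla u|^p.
\]
It\^o's formula for $\norm{\eta^mu}^2$ and the inequalities of Young and H\"older give
\[
y(t)+\psi(t)\le C_i\,\E\int_0^t\int_\cO\eta^{2m-p}|u|^p+\varepsilon_i^2t\le C_i\,t\sup_{[0,t]}y^{p/2}+\varepsilon_i^2t.
\]
Since $p<2$, absorbing $\sup y$ yields $\psi(t)\le C_i(t^{2/(2-p)}+\varepsilon_i^2t)$.

For numbers $L_i\ge1$ to be chosen, let $t_i=e^{-L_i}/i$ and $\varepsilon_i^2=t_i^{p/(2-p)}$. Then $\psi(t)\le C_it^{2/(2-p)}$ for $t\ge t_i$. Put $\chi(t)=\int_{B_i}|\nabla u(t)|^{2-p}$. As $2-p<p$, H\"older's inequality gives
\[
\E\int_t^{2t}\chi\le C_i\,t^{1-(2-p)/p}\,\psi(2t)^{(2-p)/p}\le C_it^2\qquad(t\ge t_i).
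\]
Summing over dyadic intervals, we find that
\begin{equation}\label{eq:Q}
Q_i:=\int_{t_i}^{1/i}\frac{\chi(t)}{t^2}\dd t\quad\text{satisfies}\quad\E Q_i\le C_iL_i.
\end{equation}

\emph{Step 2: $\nabla u$ still oscillates on $B_i$.} Testing the equation with $-\Delta g^i$ shows that
\[
\Gamma_h(t):=\int_\cO\tau_h\nabla u(t):\nabla g^i=\norm{\nabla g^i}^2\,\tau_h\beta(t)+\int_t^{t+h}\int_\cO S(\nabla u):\nabla\Delta g^i.
\]
The last term is almost surely $O(h)$ in $L^1(t_i,1/i)$. The variable $h^{-1/2}\int_{t_i}^{1/i}|\tau_h\beta|\,t^{-1}\dd t$ has mean $\sqrt{2/\pi}\,L_i$ and variance $O(h)$. So almost surely
\[
\liminf_{k\to\infty}h_k^{-1/2}\int_{t_i}^{1/i}|\Gamma_{h_k}(t)|\,\frac{\dd t}t\ge\sqrt{2/\pi}\,m_iL_i.
\]
On the other hand, \eqref{eq:hammer} gives $|\Gamma_h(t)|\lesssim\norm{\tau_hV(\nabla u)(t)}\,(\chi(t)+\chi(t+h))^{1/2}$. Hence
\[
\Big(\int_{t_i}^{1/i}|\Gamma_h(t)|\,\frac{\dd t}t\Big)^2\lesssim\int_0^{1/i}\norm{\tau_hV(\nabla u)}^2\dd t\;\int_{t_i}^{1/i}\frac{\chi(t)+\chi(t+h)}{t^2}\dd t.
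\]
The last factor tends to $2Q_i$ as $h\to0$. By \eqref{eq:Q}, we have $Q_i\le i^2C_iL_i$ with probability at least $1-i^{-2}$. On this event,
\[
\liminf_{k\to\infty}h_k^{-1}\int_0^{1/i}\norm{\tau_{h_k}V(\nabla u)}^2\dd t\ge\frac{c\,m_i^2L_i}{i^2C_i}.
\]
Choose $L_i$ so that the right-hand side is at least $i$. This is possible because $m_i$ and $C_i$ do not depend on the numbers $L_j$. The Borel--Cantelli lemma proves \eqref{eq:blowup}.

\emph{Step 3: $u$ is not strong.} Suppose that $Au\in L^2(\Omega\times I;H)$. For almost all $t$,
\[
\cB\big(u(t+h),u(t)\big)=\tau_hJ(u)(t)+\int_t^{t+h}\ip{Au(t)}{Au(s)}\dd s-\ip{Au(t)}g\,\tau_h\beta(t).
\]
The last term has mean zero. With \eqref{eq:bregman} we obtain
\[
h^{-1}\E\int_0^{T'}\norm{\tau_hV(\nabla u)}^2\dd t\lesssim h^{-1}\int_{T'}^{T'+h}\E J(u)\dd t+\E\int_I\norm{Au}^2\dd t.
\]
If $T'$ is a Lebesgue point of the integrable function $\E J(u)$, the right-hand side stays bounded as $h\to0$. By Fatou's lemma, this contradicts \eqref{eq:blowup}.
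\end{proof}

\end{document}
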